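\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{microtype}
\usepackage[colorlinks]{hyperref}

\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hnm}{G_{n,m}^H}
\newcommand{\KL}[2]{D(#1 \,\|\, #2)}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The K\L R conjecture from Janson's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Above the natural threshold, Janson's inequality shows that a random graph is exponentially unlikely to contain too few copies of a fixed graph $H$. The K\L R conjecture asserts that this probability becomes superexponentially small once the edges are required to be evenly distributed. It was proven using hypergraph containers by Balogh, Morris, and Samotij and by Saxton and Thomason, and later by Nenadov using induction. We deduce it from Janson's inequality and the chain rule for entropy. The same short argument gives the asymptotically correct number of copies.
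\end{abstract}

\section{Introduction}
\label{sec:introduction}

The regularity lemma has a version for sparse graphs, but the embedding lemma which usually accompanies it fails there. Kohayakawa, \L uczak, and R\"odl \cite{KLR} conjectured that counterexamples are so rare that a random graph is unlikely to contain any. Their statement, known as the \emph{K\L R conjecture}, implies the random analogues of the theorems of Tur\'an and Ramsey, as well as estimates on the probability that a random graph is $H$-free. We refer to \cite{CGSS,GS,Luczak} for these and other applications.

To state it, we use the notation of \cite{Nenadov}. Fix a graph $H$ with vertices $1, \ldots, k$ and disjoint sets $V_1, \ldots, V_k$ of size $n$. The graph $K_n^H$ consists of all the edges between $V_i$ and $V_j$, for every $ij \in H$. A \emph{canonical copy} of $H$ in $G \subseteq K_n^H$ is a tuple $(v_1, \ldots, v_k) \in V_1 \times \dots \times V_k$ with $v_iv_j \in G$ whenever $ij \in H$, and $Z_H(G)$ is the number of such copies. We write $\cG(H,n,m)$ for the family of graphs $G \subseteq K_n^H$ which have $m$ edges in each of the $e(H)$ pairs, and $\Hnm$ for a uniformly random member of it. The relevant range of $m$ is governed by
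\[
    m_2(H) = \max\left\{ \frac{e(J)-1}{v(J)-2} \colon J \subseteq H,\ v(J) \ge 3 \right\}.
\]

\begin{definition}
A graph $G \in \cG(H,n,m)$ is \emph{$(\eps,\lambda)$-lower-regular} if
\[
    e_G(A,B) \ge \lambda |A||B| m/n^2
\]
for every $ij \in H$ and all sets $A \subseteq V_i$, $B \subseteq V_j$ of size at least $\eps n$.
\end{definition}

\begin{theorem}[K\L R conjecture, counting version]
\label{thm:KLR}
Let $H$ be a graph, $\lambda \in (0,1]$, $\beta > 0$, and $0 < \gamma < \lambda^{e(H)}$. There are $\eps, C > 0$ such that, for all large $n$ and $m \ge Cn^{2-1/m_2(H)}$,
\[
    \Pr\left[ Z_H(\Hnm) \le \gamma n^{v(H)} (m/n^2)^{e(H)} \;\middle|\; \Hnm \text{ is } (\eps,\lambda)\text{-lower-regular} \right] \le \beta^m,
\]
provided the event we condition on is non-empty.
\end{theorem}

The original conjecture, which concerns the event $Z_H = 0$, was proven by Balogh, Morris, and Samotij \cite{BMS} and by Saxton and Thomason \cite{ST}. The latter obtained Theorem \ref{thm:KLR} for \emph{some} $\gamma = \gamma(H,\lambda,\beta) > 0$, the so-called weak counting version. Both proofs use hypergraph containers. The container theorem itself now has short proofs \cite{BDTT,CS,NP}, but to get from there to the weak counting version one still needs containers for graphs with few (rather than no) copies of $H$, a dense embedding lemma, and a summation over fingerprints. Nenadov \cite{Nenadov} found a direct proof of the weak counting version. It establishes a stronger statement by induction on the number of sparse pairs, using multi-round exposure and the R\"odl--Ruci\'nski deletion method.

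Our aim is to give a simpler proof. It has no containers, no induction on $H$, and no deletion of edges. Beyond elementary facts about probability and entropy, it only uses Janson's inequality. The main observation is the following: if there were too many bad graphs, then a short stretch in a random listing of the edges of a random bad graph would look like a sequence of \emph{independent} samples, and such a sequence contains many copies of $H$.

That a little conditioning produces approximate independence is a well-known idea. It underlies the pinning lemma \cite{Montanari,RT} and the information-theoretic proofs of finite de Finetti theorems \cite{BGK,GK}. The work closest in spirit to ours is that of Kozma and Samotij \cite{KS}, who used this idea to study lower tails of subgraph counts in $G_{n,p}$. Kwan and Pham \cite{KP} treat lower tails at the critical density, also by entropic means, and report on forthcoming work of Kozma, Samotij, Shapira, and Wagner about $G_{n,m}$.

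The range of $\gamma$ in Theorem \ref{thm:KLR} is a by-product. For $\lambda$ close to $1$ it gives a $(1-\delta)$-fraction of the expected number of copies, as conjectured by Gerke, Marciniszyn, and Steger \cite{GMS}; see \cite{Veeranonchai} for an account of partial results. Nenadov \cite{NenadovDense} mentions an unpublished paper of his on this strong counting conjecture. We have not seen that paper and make no claim of priority on this point.

\section{Preliminaries}
\label{sec:preliminaries}

Throughout, $k = v(H)$ and $r = e(H)$. If $H$ has maximum degree at most one, then every graph in $\cG(H,n,m)$ has exactly $n^k(m/n^2)^r$ canonical copies and there is nothing to prove. We thus assume that $H$ has a vertex of degree at least two, so $m_2(H) \ge 1$. Let $Y$ be the edge set of $K_n^H$, let $N = |Y| = rn^2$, and let $u$ be the uniform distribution on $Y$. For a distribution $\nu$ on $Y$, the distribution of $\ell$ independent samples from $\nu$ is denoted by $\nu^\ell$.

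All logarithms are natural. We write $\Ent$ for the Shannon entropy and
\[
    \KL{P}{Q} = \sum_x P(x) \log \frac{P(x)}{Q(x)} \ge 0
\]
for the relative entropy. For every event $\cS$ we have
\begin{equation} \label{eq:event}
    P(\cS) \log \frac{1}{Q(\cS)} \le \KL{P}{Q} + 1.
\end{equation}
Indeed, by the log-sum inequality $\KL{P}{Q}$ is at least $P(\cS) \log \frac{P(\cS)}{Q(\cS)} + P(\cS^c) \log \frac{P(\cS^c)}{Q(\cS^c)}$, which is at least $P(\cS) \log \frac{1}{Q(\cS)} - \log 2$.

\subsection{Finding an almost independent stretch}

A sequence of random variables is \emph{exchangeable} if permuting its terms does not change its distribution. The following lemma is a finite de Finetti theorem, proven by the usual chain rule argument (cf.\ \cite{BGK,GK,RT}). What matters for us is that its bounds do not depend on $N$.

\begin{lemma} \label{lemma:stretch}
Let $X_1, \ldots, X_M$ be an exchangeable sequence of random elements of $Y$ such that
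\[
    \Ent(X_1, \ldots, X_M) \ge M(\log N - L),
\]
and let $z, \ell$ be positive integers with $z\ell \le M/2$. Then there exist $0 \le t \le (z-1)\ell$ and a possible outcome $\sigma$ of $(X_1, \ldots, X_t)$ such that, conditioned on $\sigma$, the distribution $\nu$ of $X_{t+1}$ and the distribution $P$ of $(X_{t+1}, \ldots, X_{t+\ell})$ satisfy
\[
    \KL{\nu}{u} \le 4L \quad \text{and} \quad \KL{P}{\nu^\ell} \le 4L\ell/z.
\]
\end{lemma}
\begin{proof}
For $0 \le t < M$, let $d_t = \log N - \Ent(X_{t+1} \mid X_1, \ldots, X_t) \ge 0$. These numbers are non-decreasing, by exchangeability and because conditioning does not increase entropy. By the chain rule their sum is at most $LM$, hence $d_{z\ell} \le 2L$. It follows that $d_{t+\ell} - d_t \le 2L/z$ for some $t \in \{0, \ell, \ldots, (z-1)\ell\}$.

Fix this $t$ and let $\sigma = (X_1, \ldots, X_t)$ be random. Every marginal of $P$ is equal to $\nu$, so $\KL{P}{\nu^\ell} = \ell \Ent(\nu) - \Ent(P)$. Averaging over $\sigma$ and using the chain rule once more,
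\[
    \E\, \KL{\nu}{u} = d_t \le 2L \quad \text{and} \quad \E\, \KL{P}{\nu^\ell} = \sum_{i=0}^{\ell-1} (d_{t+i} - d_t) \le 2L\ell/z.
\]
Therefore some $\sigma$ has $\KL{\nu}{u} + (z/\ell) \KL{P}{\nu^\ell} \le 4L$, and both terms are non-negative.
\end{proof}

\subsection{Copies of \texorpdfstring{$H$}{H} in independent samples}

The distribution $\nu$ supplied by Lemma \ref{lemma:stretch} will be of the following kind.

\begin{definition}
A distribution $\nu$ on $Y$ is \emph{$(\eta,\lambda,L)$-good} if $\KL{\nu}{u} \le L$ and
\[
    \nu(A \times B) \ge \lambda |A||B|/N - \eta
\]
for every $ij \in H$ and all $A \subseteq V_i$, $B \subseteq V_j$.
\end{definition}

We first show that a good distribution, seen as a weighted graph, contains many copies of $H$ even after its large weights are cut off. This is the standard telescoping proof of the dense counting lemma (see, e.g., \cite{LS}), with a different cut-off in each pair. The growing cut-offs do the job of the density function $\delta$ in \cite{BMS,Nenadov}. Below, $F$ and $F'$ range over the $n^k$ canonical copies of $H$ in $K_n^H$, and $f \in F$ means that $f$ is an edge of $F$.

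\begin{lemma} \label{lemma:dense}
For all $\lambda \in (0,1]$ and $L, \theta > 0$ there exist $\eta > 0$ and $K > 1$ such that, for every $n$ and every $(\eta,\lambda,L)$-good $\nu$, there is a function $g \colon Y \to [0,K]$ with $g \le N\nu$ and
\[
    \sum_F \prod_{f \in F} g(f) \ge (\lambda^r - \theta) n^k.
\]
\end{lemma}
\begin{proof}
Choose $1 < K_1 \le \dots \le K_r = K$ one after another, and then $\eta > 0$, so that
\begin{equation} \label{eq:cutoffs}
    K_1 \cdots K_{s-1} \left( \eta + \frac{L+1}{\log K_s} \right) \le \frac{\theta}{r^2} \qquad \text{for } s = 1, \ldots, r.
\end{equation}
Let $Y_1, \ldots, Y_r$ be the complete bipartite graphs which form $Y$, and set $g = \min\{N\nu, K_s\}$ on $Y_s$. The set $\{f \colon N\nu(f) > K_s\}$ has $u$-measure at most $1/K_s$, so by \eqref{eq:event} its $\nu$-measure is at most $(L+1)/\log K_s$. Consequently, for every rectangle $A \times B \subseteq Y_s$,
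\begin{equation} \label{eq:rectangle}
    \sum_{f \in A \times B} (g(f) - \lambda) \ge - \left( \eta + \frac{L+1}{\log K_s} \right) r n^2.
\end{equation}

Denoting by $f_s$ the edge of $F$ which lies in $Y_s$, we have
\begin{equation} \label{eq:telescope}
    \prod_{f \in F} g(f) - \lambda^r = \sum_{s=1}^r \lambda^{r-s} g(f_1) \cdots g(f_{s-1}) \, (g(f_s) - \lambda).
\end{equation}
Consider the $s$-th term, and fix all the vertices of $F$ except for the endpoints $x, y$ of $f_s$. No other edge of $F$ contains both $x$ and $y$, thus
\[
    \lambda^{r-s} g(f_1) \cdots g(f_{s-1}) = K_1 \cdots K_{s-1} \cdot a(x) b(y)
\]
for some functions $a, b$ with values in $[0,1]$. The product $a(x)b(y)$ is an average of indicator functions of rectangles: put each $x$ in $A$ with probability $a(x)$ and, independently, each $y$ in $B$ with probability $b(y)$. By \eqref{eq:rectangle} and \eqref{eq:cutoffs}, the sum of the $s$-th term over $x$ and $y$ is therefore at least $-\theta n^2/r$. It remains to sum over the $n^{k-2}$ choices for the other vertices, and over $s$.
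\end{proof}

Next, we recall Janson's inequality \cite{Janson} (see also \cite[Theorem 2.14]{JLR}). If $R \subseteq Y$ contains each edge independently, not necessarily with the same probability, and $\mu = \E Z_H(R)$, then for $0 \le x \le \mu$ we have
\begin{equation} \label{eq:janson}
    \Pr[Z_H(R) \le \mu - x] \le e^{-x^2/(2\Delta)}, \qquad \Delta = \sum_{F, F'} \Pr[F \cup F' \subseteq R].
\end{equation}
The sum is over ordered pairs of copies which share an edge, including those with $F = F'$.

\begin{lemma} \label{lemma:independent}
For all $\lambda \in (0,1]$, $L > 0$, and $0 < \gamma' < \lambda^r$ there exist $\eta, c > 0$ such that the following holds. Let $\nu$ be $(\eta,\lambda,L)$-good, and let $\ell = qN$ be an integer with $n^{-1/m_2(H)} \le q \le \eta$. Let $\cS \subseteq Y^\ell$ be the set of sequences whose edges form a graph with at most $\gamma' n^k q^r$ canonical copies of $H$. Then $\nu^\ell(\cS) \le 2e^{-c\ell}$.
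\end{lemma}
\begin{proof}
Choose $\theta \in (0,1)$ with $(1-\theta)^r(\lambda^r - \theta) \ge \gamma' + \theta$. Take $\eta$, $K$, and $g$ from Lemma \ref{lemma:dense}, where we may assume $\eta K \le \theta$.

Suppose that the number of samples from $\nu$ is not $\ell$, but Poisson with mean $\ell$. Then the edges appear independently, each $f$ with probability
\[
    1 - e^{-\ell \nu(f)} \ge 1 - e^{-q g(f)} \ge (1-\theta) q g(f).
\]
Let $R$ contain each $f$ independently with probability $(1-\theta) q g(f)$. The number of samples is at most $\ell$ with probability at least $1/2$, so by monotonicity
\[
    \nu^\ell(\cS) \le 2 \Pr[Z_H(R) \le \gamma' n^k q^r].
\]
By Lemma \ref{lemma:dense} we have $\mu \ge (\gamma' + \theta) n^k q^r$. Every $J \subseteq H$ with at least one edge satisfies $n^{v(J)} q^{e(J)} \ge n^2 q$, because $q \ge n^{-1/m_2(H)}$. Grouping the pairs $F, F'$ according to the subgraph $J$ formed by their common edges, we get
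\[
    \Delta \le \sum_J n^{2k - v(J)} (Kq)^{2r - e(J)} \le 2^r K^{2r} \frac{(n^k q^r)^2}{n^2 q}.
\]
As $n^2 q = \ell/r$, inequality \eqref{eq:janson} with $x = \theta n^k q^r$ proves the lemma with $c = \theta^2 / (r 2^{r+1} K^{2r})$.
\end{proof}

\section{K\L R conjecture via entropy}
\label{sec:proof}

Let us call a graph $G \in \cG(H,n,m)$ \emph{bad} if it is $(\eps,\lambda)$-lower-regular and $Z_H(G) \le \gamma n^k (m/n^2)^r$. We prove Theorem \ref{thm:KLR} in the following form.

\begin{theorem} \label{thm:main}
For all $\lambda, \beta \in (0,1]$ and $0 < \gamma < \lambda^r$ there exist $\eps, C > 0$ such that, for all large $n$ and $Cn^{2-1/m_2(H)} \le m \le n^2$, the number of bad graphs is at most $\beta^m \binom{n^2}{m}^r$.
\end{theorem}

To deduce Theorem \ref{thm:KLR}, assume $\beta \le 1$ and apply this with $\beta/2$. If $\lambda < 1$ then, by the Chernoff bound for the hypergeometric distribution, $\Hnm$ fails to be $(\eps,\lambda)$-lower-regular with probability at most $r 4^n \exp(-(1-\lambda)^2 \eps^2 m/2)$. Since $m \ge Cn$, this is less than $1/2$ after increasing $C$. The conditional probability is then at most $2(\beta/2)^m \le \beta^m$.\footnote{The case $\lambda = 1$ of Theorem \ref{thm:KLR} is trivial, as only $K_n^H$ itself is $(1/2,1)$-lower-regular. Indeed, by averaging, all pairs of sets $A, B$ with sizes in $\{n-1,n\}$ must have density exactly $m/n^2$. By inclusion--exclusion so does every single pair of vertices, which forces $m = n^2$.}

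The plan is to list the edges of a random bad graph in a random order and look at the stretch given by Lemma \ref{lemma:stretch}. The distribution $\nu$ of a single edge is essentially an average of bad graphs, and lower-regularity is preserved under averaging. Hence independent samples from $\nu$ contain few copies of $H$ with probability at most $2e^{-c\ell}$. The stretch itself is a random subgraph of a bad graph, so it contains few copies with probability bounded away from zero. For large $z$, the two distributions are too close for this to happen. There is no circularity in the choice of constants, as the bound on $\KL{\nu}{u}$, and with it $c$, does not depend on $z$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $L = \log(e/\beta)$ and choose $\alpha \in (0,1/2)$ such that $\gamma' = \gamma/(1-\alpha)^{r+1}$ is smaller than $\lambda^r$. Let $\eta$ and $c$ be given by Lemma \ref{lemma:independent} for $\lambda$, $4L$, and $\gamma'$. We may assume $\eta \le \alpha$. Set
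\[
    \eps = \eta/2, \qquad z = \lceil 8L/(\alpha c) \rceil, \qquad C = 2z/\eps.
\]
Given $n$ and $m$, let
\[
    M = rm, \qquad p = M/N = m/n^2, \qquad \ell = \lfloor \eps M/z \rfloor, \qquad q = \ell/N.
\]
Then $n^{-1/m_2(H)} \le p/C \le q \le \eta$, and in particular $\ell \ge n$.

Suppose that the family $\cB$ of bad graphs has size $|\cB| > \beta^m \binom{n^2}{m}^r \ge (\beta N/M)^M$. Choose $G \in \cB$ uniformly at random, and let $X_1, \ldots, X_M$ be its edges in a uniformly random order. This sequence is exchangeable and, as $M! \ge (M/e)^M$,
\begin{equation} \label{eq:entropy}
    \Ent(X_1, \ldots, X_M) = \log(|\cB| \cdot M!) \ge M(\log N - L).
\end{equation}
Take $t$, $\sigma$, $\nu$, and $P$ from Lemma \ref{lemma:stretch}, and note that $t \le \eps M$. From now on we condition on $\sigma$. If we further condition on any possible value of $G$, then its remaining $M - t$ edges still come in a uniformly random order.

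\medskip
\noindent\textbf{Independent samples have many copies.}
Let $ij \in H$, $A \subseteq V_i$, and $B \subseteq V_j$. Every $G \in \cB$ satisfies $e_G(A,B) \ge \lambda p |A||B| - \eps M$: for $|A|, |B| \ge \eps n$ this follows from lower-regularity, and otherwise the right-hand side is negative. At most $t$ of these edges belong to $\sigma$. Averaging over $G$, we obtain
\[
    \nu(A \times B) \ge \frac{\lambda p |A||B| - \eps M - t}{M} \ge \lambda |A||B|/N - \eta.
\]
Thus $\nu$ is $(\eta,\lambda,4L)$-good, and the set $\cS$ from Lemma \ref{lemma:independent} satisfies $\nu^\ell(\cS) \le 2e^{-c\ell}$.

\medskip
\noindent\textbf{The stretch often has few copies.}
Let $W = \{X_{t+1}, \ldots, X_{t+\ell}\}$. Given $G$, each of its canonical copies of $H$ lies in $W$ with probability at most $(\ell/(M-t))^r$. As $G$ is bad and $t \le \alpha M$,
\[
    \E Z_H(W) \le \gamma n^k p^r \left( \frac{\ell}{(1-\alpha) M} \right)^r = (1-\alpha) \gamma' n^k q^r.
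\]
Markov's inequality now gives $P(\cS) \ge \alpha$.

\medskip
Inserting the two bounds into \eqref{eq:event}, we conclude
\[
    \alpha (c\ell - \log 2) \le \KL{P}{\nu^\ell} + 1 \le 4L\ell/z + 1 \le \alpha c \ell/2 + 1.
\]
Since $\ell \ge n$, this is a contradiction for large $n$.
\end{proof}

\section{Concluding remarks}
\label{sec:concluding}

The induction in \cite{Nenadov} runs through a more general statement \cite[Theorem 3.1]{Nenadov}, in which some of the pairs are dense and a few edges may be removed. We had no need for either feature, but both can be added as follows.

\medskip
\noindent\textbf{Dense pairs.}
Suppose that $G \in \cG(H',n,m)$ for a spanning subgraph $H' \subseteq H$ with at least one edge, and that we count copies of $H$ in $G \cup \Gamma$ for a fixed graph $\Gamma \subseteq K_n^{H \setminus H'}$. All we require of $\Gamma$ is the conclusion of the dense counting lemma, namely that it has at least $\kappa n^k$ canonical copies of $H \setminus H'$ for some constant $\kappa > 0$. Run the proof for $H'$, keeping the threshold $n^{-1/m_2(H)}$, and count only those tuples $F$ which also form a copy of $H \setminus H'$ in $\Gamma$. In Lemma \ref{lemma:dense} we multiply \eqref{eq:telescope} by the indicator of this property. It is a product over the edges of $H \setminus H'$, so it gets absorbed in $a(x)b(y)$, and the lower bound becomes $(\kappa \lambda^{e(H')} - \theta) n^k$. The upper bound on $\Delta$ remains valid. Thus Theorem \ref{thm:main} holds in this setting for every $\gamma < \kappa \lambda^{e(H')}$.

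\medskip
\noindent\textbf{Removing edges.}
Take $\eps = \eta/3$, and call a lower-regular graph bad if it has too few copies after removing some $b = \lfloor \eps m \rfloor$ of its edges. Removing these edges from each $G \in \cB$ gives a family $\cB'$ of at least $|\cB|/\binom{N}{b}$ graphs with $M - b$ edges, and
\[
    |\cB'| \, (M-b)! \ge |\cB| \, M! \, 2^{-M} N^{-b} \ge N^{M-b} \left( \frac{\beta}{2e} \right)^M.
\]
This is \eqref{eq:entropy} for $\cB'$, with $M - b$ in place of $M$ and with $L = 2\log(2e/\beta)$. The rest of the proof applies to $\cB'$, with $t + b$ in place of $t$ in the estimates of $\nu(A \times B)$ and $\E Z_H(W)$.

\end{document}
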